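# Lower bounds on the area of straight-line drawings of triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two lower bounds on the area of straight-line grid drawings, both valid for every choice of the outer face. The first one determines the area of the nested triangles graph with $n$ vertices. It is $n^2/6+O(n)$, and it is $2n^2/9+O(n)$ for every completion of this graph into a triangulation. This closes a gap left by Frati and Patrignani, and doubles the lower bound $n^2/9$ known for planar graphs. The second one shows that nearly quadratic area can be needed without deep nesting. For every $\varepsilon>0$ we construct 4-connected triangulations which have drawings of linear area when edges may bend, and which require area $n^{2-\varepsilon}$ when edges are straight. Hence the worst-case cost of straightening the edges is a factor $n^{1-o(1)}$ in area.

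**Keywords:** straight-line drawing, area lower bounds, nested triangles, polyline drawing

## 1 Introduction

Around 1990, de Fraysseix, Pach and Pollack [12] and Schnyder [15] proved that every planar graph with $n$ vertices can be drawn with straight edges on a grid of area $O(n^2)$. Smaller grids were later obtained for 4-connected graphs [13,14]. More recently, Bernardi, Fusy and Liang [1] gave a Schnyder-type algorithm for 5-connected triangulations, and pointed to the absence of a grid bound as its drawback. Behind this line of work is the question of how much area a planar graph really needs.

The best general upper bound is $8n^2/9+O(n)$, due to Brandenburg [5]. The standard lower bounds come from the *nested triangles graph* [7,12], which needs area $4n^2/9-O(n)$ if its outer face is prescribed. When the outer face may be chosen, the triangles can be split into two nests drawn side by side. In this setting Frati and Patrignani [11] obtained the upper bound $2n^2/9+O(n)$ and a lower bound with leading term $n^2/9$. As far as we know, no better lower bound has been proved for any planar graph.

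Our first result (Theorem 2.5) closes this gap. Every triangulation obtained by completing the nested triangles graph has minimum area $2n^2/9+O(n)$, and the graph itself has minimum area $n^2/6+O(n)$.

Our second result (Theorem 3.1) exhibits a different cause of large area. Nested cycles are an obstruction for polyline drawings as well, so the worst-case area is quadratic with or without bends [4,6]. We show that on individual graphs the two models can be nearly as far apart as possible. Some 4-connected triangulations have polyline drawings of constant height and linear width, while each of their straight-line drawings has area at least $n^{2-\varepsilon}$. We know of no earlier family with a polynomial gap between the two models.

These results leave open the constant for general graphs. With a prescribed outer face it remains between $4/9$ and $8/9$ [6, Open problem 1]. With a free outer face it is now between $2/9$ and $8/9$.

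Section 2 deals with nested triangles; the proof of its main geometric inequality is in the appendix. Section 3 compares straight-line and polyline drawings, and ends with some open questions.

Several ingredients have precedents. The *depth* used in Section 2 is a scaled form of the Fine interior of a convex set [9], and Lemma 2.2(c) is a case of an inequality of Fejes Tóth and Makai [8]. Section 3 combines two known properties of $K_{2,r}$. First, a drawing of small height confines its vertices between the two vertices of high degree, a phenomenon underlying the bounds in [3,10]. Second, a zigzag between these two vertices forces exponential growth, as in Biedl's example [2] for a fixed number of rows. Our contribution there is a recursion in which each property feeds the other.

## 2 The area of nested triangles

### 2.1 Definitions about drawings

All drawings are planar. In a *grid drawing*, vertices and bends have integer coordinates. The *width* $W$ and *height* $H$ are the side lengths of the bounding box, and the *area* is $WH$. We denote by $\mathrm{area}(G)$ the minimum area of a straight-line grid drawing of a planar graph $G$, over all its embeddings. By Whitney's theorem, an embedding of a 3-connected planar graph is determined, up to reflection, by its outer face.

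For $m\ge2$, the *nested triangles graph* $\Delta_m$ has $n=3m$ vertices $v_{i,j}$, with $1\le i\le m$ and $1\le j\le3$. It consists of the triangles $T_i=(v_{i,1},v_{i,2},v_{i,3})$ and the edges $\{v_{i,j},v_{i+1,j}\}$. It is 3-connected. A *completion* of $\Delta_m$ is a triangulation obtained by adding a diagonal in each quadrangular face.

### 2.2 Depth of a convex set

A *form* is a nonzero linear function on $\mathbb R^2$ with integer coefficients. Besides the coordinates $x,y$, we often use the forms
$$\sigma=x+y,\qquad \zeta=x-y.$$

**Definition 2.1.** A compact convex set $K$ has *depth at least $a$* if there is a point $c$ such that $\max_K\ell\ge \ell(c)+a$ for every form $\ell$.

This property is invariant under affine automorphisms of $\mathbb Z^2$.

**Lemma 2.2.**

(a) *Consider $a+1$ triangles with integer vertices, each in the interior of the next. Then the last one has depth at least $a$.*

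(b) *If $K$ has depth at least $a$ and the forms $\ell_1,\dots,\ell_j$ add up to zero, then $\sum_i\max_K\ell_i\ge ja$.*

(c) *A triangle $K$ of depth at least $a$ satisfies $[K]\ge3a^2$, where $[K]$ denotes twice its Euclidean area.*

*Proof.* For (a), let $c$ be a vertex of the first triangle. The maximum of a form increases by at least 1 from each triangle to the next. Statement (b) follows by adding the defining inequalities.

For (c), consider the real linear functions whose range on $K$ has length less than $2a$. They make up an open centrally symmetric hexagon of area $12a^2/[K]$, as one sees by mapping $K$ to the unit triangle. By (b), this hexagon contains no form. Minkowski's theorem then gives $12a^2/[K]\le4$. ∎

We refer to the inequality in (b) as *testing $K$ with $(\ell_1,\dots,\ell_j)$*. For instance, testing with $(x,-x)$ and $(y,-y)$ shows that the width and height of $K$ are at least $2a$. We also use the elementary inequality
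$$st\ge c\,(s+t-c)\qquad\text{whenever } s,t\ge c. \tag{1}$$

### 2.3 Two disjoint nests

**Proposition 2.3.** *If a $W\times H$ box contains disjoint compact convex sets $K,K'$ of depths at least $a$ and $b$, then $WH\ge\frac32(a+b)^2$.*

*Proof.* Let $M=a+b$, so that $W,H\ge2\max(a,b)\ge M$. The difference set $D=K-K'$ has depth at least $M$. It lies in $[-W,W]\times[-H,H]$, on one side of a line through the origin. After reflecting and exchanging the axes, we may assume that $D$ lies in the trapezoid with vertices
$$(-W,-H),\quad(\xi,-H),\quad(-\xi,H),\quad(-W,H),$$
where $0\le\xi\le W$. Testing $D$ with $(x,-x)$ and with $(\sigma,-x,-y)$ gives
$$W+\xi\ge2M,\qquad |H-\xi|+W+H\ge3M.$$
If $\xi\ge H$, the second inequality gives $2W\ge3M$. Otherwise the sum of the two gives $W+H\ge\frac52M$, and we apply (1). In both cases $WH\ge\frac32M^2$. ∎

A stronger bound holds when the two sets must fit in a triangle.

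**Proposition 2.4.** *Let $T$ be a triangle with integer vertices and a $W\times H$ bounding box. Let $K,K'\subset T$ be disjoint closed triangles of depths at least $a$ and $b$. Suppose that one of them has a side of $T$ as a side, and that the other contains the third vertex of $T$. Then $WH\ge2(a+b)^2$.*

The proof is given in Appendix A.

### 2.4 Optimal drawings

**Theorem 2.5.** *Let $n=3m\ge6$, and let $G$ be any completion of $\Delta_m$. Then*
$$\tfrac16(n-6)^2\le\mathrm{area}(\Delta_m)\le\tfrac16(n+9)^2,$$
$$\tfrac29(n-6)^2\le\mathrm{area}(G)\le\tfrac29(n+9)^2.$$

*Proof.* We start with the lower bounds. If the outer face is $T_1$ or $T_m$, then this triangle has depth at least $m-1$, and $WH\ge4(m-1)^2$.

Otherwise the outer face lies between $T_i$ and $T_{i+1}$ for some $i$. These two cycles then bound disjoint closed triangles. The first encloses $T_{i-1},\dots,T_1$ in nested fashion, and the second encloses $T_{i+2},\dots,T_m$. By Lemma 2.2(a), their depths are at least $i-1$ and $m-i-1$. Proposition 2.3 gives $WH\ge\frac32(m-2)^2$. In a completion, the outer face is a triangle formed by an edge of one of $T_i,T_{i+1}$ and a vertex of the other. So Proposition 2.4 gives $WH\ge2(m-2)^2$.

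The upper bound $2n^2/9+O(n)$ is due to Frati and Patrignani [11]; we give coordinates for both bounds for completeness. Let $h=\lceil m/2\rceil$. A *nest* is specified by a center $o$, three positively spanning integer vectors $d_1,d_2,d_3$, and integer lengths $h_1,h_2,h_3\ge h$. Its $i$-th triangle has vertices $o+i\,d_j$ for $i<h$, and $o+h_jd_j$ for $i=h$. The quadrangles between consecutive triangles are strictly convex, so they accept either diagonal. We draw $T_1,\dots,T_h$ as one nest and $T_m,\dots,T_{h+1}$ as another, omitting the innermost triangle of the latter if $m$ is odd.

| Graph | Center | Vectors | Lengths |
|---|---|---|---|
| $G$, first nest | $(0,0)$ | $(-1,-1),(1,-1),(0,1)$ | $h+1,\ h,\ h$ |
| $G$, second nest | $(h+1,0)$ | $(2,-1),(0,-1),(-1,1)$ | $h+1,\ h,\ h+1$ |
| $\Delta_m$, first nest | $(0,0)$ | $(-1,0),(0,1),(1,-1)$ | $h,\ h+1,\ h$ |
| $\Delta_m$, second nest | $(h+1,0)$ | $(0,-1),(1,0),(-1,1)$ | $h+1,\ h,\ h$ |

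For $G$, we first permute the second indices so that $\{v_{h,1},v_{h+1,3}\}$ is an edge. This edge passes above $v_{h,3}=(0,h)$. The other two quadrangles between $T_h$ and $T_{h+1}$ are strictly convex, so the drawing is planar. Its area is $(4h+4)(2h+2)\le2(m+3)^2$.

For $\Delta_m$, the outer face is the parallelogram $v_{h,1}v_{h,2}v_{h+1,2}v_{h+1,1}$, which contains $v_{h,3}$ and $v_{h+1,3}$ in its interior. The two nests are separated by the strip between the parallel lines $v_{h,2}v_{h,3}$ and $v_{h+1,3}v_{h+1,1}$. The edge $\{v_{h,3},v_{h+1,3}\}$ lies in this strip. The area is $(3h+1)(2h+2)\le\frac32(m+3)^2$. ∎

## 3 Straight edges versus bent edges

### 3.1 Spindles and substitutions

For $r\ge1$, the *spindle* $S(r)$ consists of a path $s_0,\dots,s_r$ and two vertices $p,q$ adjacent to all the $s_j$. We regard it as a triangulation of the 4-gon $(p,s_0,q,s_r)$, with *poles* $p,q$ and *tips* $s_0,s_r$.

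Each path edge $\{s_{j-1},s_j\}$ is the diagonal of the 4-cycle $(s_{j-1},p,s_j,q)$. Let $F$ be a triangulation of the 4-gon with designated poles and tips. To *substitute* $F$ for this edge is to delete the edge and insert $F$ in the 4-cycle, with poles $s_{j-1},s_j$ and tips $p,q$.

Fix integers $N,L\ge2$. We define $F_0=S(N)$. For $i\ge1$, we obtain $F_i$ from the spindle $S(2N^{i+1}+2NL+2)$ by substituting $F_{i-1}$ for each of the $2NL+2$ middle edges of its path. Thus $N^{i+1}$ edges are left untouched at each end. By induction, for fixed $k$ the graph $F_k$ has $O(N^{k+1}L^k)$ vertices.

Finally, view the octahedron as two poles joined to an equatorial 4-cycle. We define $G_{k,r}$ by substituting $F_k$ for two of the equatorial edges and $S(r)$ for a third one.

In each $F_i$ the poles are non-adjacent, and so are the tips. It follows by induction that every 3-cycle of $F_i$, and then of $G_{k,r}$, bounds a face. Hence $G_{k,r}$ is a 4-connected triangulation.

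**Theorem 3.1.** *For every $\varepsilon>0$ there are constants $C,\delta>0$ such that, for all large $n$, some 4-connected triangulation with $n$ vertices has the following properties.*

1. *It has a polyline grid drawing of height at most $C$ and width at most $4n$.*
2. *Each of its straight-line grid drawings satisfies $\min(W,H)\ge n^{1-\varepsilon}$ or $WH\ge2^{n^\delta}$. In particular $WH\ge n^{2-2\varepsilon}$.*

### 3.2 Drawings on few rows

A *row* is a horizontal line with integer ordinate.

**Lemma 3.2.** *The graph $G_{k,r}$ has a straight-line drawing with real abscissas whose vertices lie on $O(k+1)$ consecutive rows. If it has $n$ vertices, then it has a polyline grid drawing of height $O(k+1)$ and width at most $4n$.*

*Proof.* We first prove the following claim by induction on $i$. Suppose that the outer 4-gon of $F_i$ is drawn with its tips strictly on opposite sides of the line $pq$, and with its poles on rows at distance at least $2i+2$. Then this extends to a straight-line drawing of $F_i$ with all inner vertices on rows.

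Let $s_0,\dots,s_t$ be the path of the underlying spindle. Consider the row just above the lower pole and the row just below the upper pole. Both cross the open segment $pq$. We can therefore choose $s_{t-1},\dots,s_1$ in turn, alternately on these two rows, with $s_j$ in the interior of the triangle $pqs_{j+1}$. We take $s_1$ close enough to the segment $pq$ for $s_0s_1$ to cross it.

This is a planar drawing of the spindle, in which $p$ and $q$ lie on opposite sides of each path edge. This settles the case $i=0$, for a spindle of any length. For $i\ge1$, the ends of each middle edge are on rows at distance at least $2i$, so the induction hypothesis applies to the copies of $F_{i-1}$.

Now take a fixed grid drawing of the octahedron with no horizontal edge, in which the untouched equatorial edge is outer. Scale it by $2k+2$ and apply the claim to the other three equatorial edges. This proves the first statement.

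For the second, put a bend wherever an edge crosses a row. Each row then holds at most $n+(3n-6)$ vertices and bends. Replace the abscissa of each by its rank in its row. The order within each row is unchanged, so no crossing appears. ∎

### 3.3 Proof of the lower bound

We first describe an arbitrary straight-line drawing of the paths $p\,s_j\,q$, for $0\le j\le t$, with the embedding they have in a spindle. Let
$$D_j=\det(q-p,\ s_j-p).$$
By planarity, at most one $s_j$ is on the line $pq$, and it then lies in the open segment $pq$. If two of the $s_j$ are on the same side of this line, then one is interior to the triangle formed by the other with $p$ and $q$, since otherwise two edges would meet. The bounded faces of this drawing of $K_{2,t+1}$ thus lie between paths that are consecutive when sorted by $D_j$. Since the outer face is bounded by the paths through $s_0$ and $s_t$, the sequence $(D_j)$ is strictly monotone.

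Let $j'=j\pm1$. We call $(s_j,s_{j'})$ an *outward step* if $D_j$ and $D_{j'}$ have the same sign and $0<|D_j|<|D_{j'}|$. In that case $s_j$ is interior to the triangle $pqs_{j'}$. Hence there are $\gamma,\gamma'>0$ such that
$$s_{j'}=s_j+\gamma(s_j-p)+\gamma'(s_j-q),\qquad D_{j'}=(1+\gamma+\gamma')\,D_j. \tag{2}$$

**Lemma 3.3.** *Consider a straight-line grid drawing of $F_i$, with its given embedding and with area less than $2^L$. If its height is less than $N^{i+1}$, then $|y(p)-y(q)|\ge N^i$.*

*Proof.* Let $g=|y(p)-y(q)|$. If $g=0$, the monotonicity of $(D_j)$ puts the $s_j$ on distinct rows, and the height is at least $N^{i+1}$. So $g\ge1$, which proves the case $i=0$.

Let $i\ge1$. We claim that each end $s_j$ of a middle edge has its ordinate between those of the poles. This is clear if $D_j=0$. Otherwise at least $N^{i+1}$ successive outward steps can be taken from $s_j$. If $s_j$ were above both poles, then by (2) each of these steps would strictly increase the ordinate, contradicting the bound on the height. The same holds below the poles, which proves the claim.

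Suppose now that $g<N^i$. By the claim, each copy of $F_{i-1}$ has height at most $g$, hence less than $N^i$. By induction, the ordinates of its two poles differ by at least $N^{i-1}$, hence by more than $g/N$.

All but at most two of the middle edges have both ends strictly on one side of the line $pq$. So some $NL$ of them form successive outward steps. For each of these steps, (2) and the claim give
$$g/N<|y(s_{j'})-y(s_j)|\le(\gamma+\gamma')\,g.$$
Each step therefore multiplies $|D_j|$ by more than $1+1/N$. The initial value is a positive integer, so the final value exceeds $(1+1/N)^{NL}\ge2^L$. But $|D_j|$ is twice the area of a triangle in the bounding box, so it is at most the area of the drawing. This is a contradiction. ∎

*Proof of Theorem 3.1.* Choose $k\ge1$ with $2/(k+2)<\varepsilon$, and set $N=L^k$. Then $G_{k,1}$ has $O(L^{k(k+2)})$ vertices. Given a large $n$, we can therefore choose $L=\Theta(n^{1/(k(k+2))})$ and $r\ge1$ such that $G_{k,r}$ has exactly $n$ vertices. Property 1 is Lemma 3.2.

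Consider a straight-line grid drawing of $G_{k,r}$ with $WH<2^L$. The outer face belongs to at most one of the two copies of $F_k$. The other copy is drawn inside its 4-gon, with its given embedding up to reflection. By Lemma 3.3, either its height is at least $N^{k+1}$, or its poles are at least $N^k$ rows apart. In both cases $H\ge N^k$. Exchanging the axes gives $W\ge N^k$. Since $N^k=\Theta(n^{k/(k+2)})$, Property 2 holds for any $\delta<1/(k(k+2))$. ∎

### 3.4 Consequences and further remarks

**The cost of straightening.** A triangulation with $n$ vertices has straight-line area $O(n^2)$ and polyline area $\Omega(n)$. Together with Theorem 3.1, this shows that the largest possible ratio between the two areas is $n^{1-o(1)}$.

**Height against width.** The abscissas in Lemma 3.2 can be chosen rational, so our graphs also have straight-line grid drawings of constant height. Yet the width remains superpolynomial for every height below $n^{1-\varepsilon}$. Thus the blow-up observed in [2] persists when the height is relaxed by a nearly linear factor.

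**Connectivity.** Each substitution of an $F_i$ creates a separating 4-cycle. Such cycles are excluded from the 5c-triangulations of [1], and our argument does not extend to them.

**Open questions.**

- *Question 1.* Does every planar graph with $n$ vertices have a straight-line grid drawing of area $(2/9+o(1))\,n^2$, for a suitable choice of the outer face?
- *Question 2.* Is the ratio between straight-line area and polyline area at most $n^{o(1)}$ for 5-connected triangulations?

## References

1. O. Bernardi, É. Fusy, S. Liang. A Schnyder-type drawing algorithm for 5-connected triangulations. arXiv:2305.19058, 2023.
2. T. Biedl. Height-preserving transformations of planar graph drawings. *Graph Drawing*, 2014.
3. T. Biedl, T. M. Chan, A. López-Ortiz. Drawing $K_{2,n}$: a lower bound. *Inform. Process. Lett.* 85, 2003.
4. N. Bonichon, B. Le Saëc, M. Mosbah. Optimal area algorithm for planar polyline drawings. *WG*, 2002.
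5. F. J. Brandenburg. Drawing planar graphs on $\frac89n^2$ area. *Electron. Notes Discrete Math.* 31, 2008.
6. G. Di Battista, F. Frati. A survey on small-area planar graph drawing. arXiv:1410.1006, 2014.
7. D. Dolev, F. T. Leighton, H. Trickey. Planar embedding of planar graphs. *Advances in Computing Research* 2, 1984.
8. L. Fejes Tóth, E. Makai Jr. On the thinnest non-separable lattice of convex plates. *Studia Sci. Math. Hungar.* 9, 1974.
9. J. Fine. *Resolution and completion of algebraic varieties.* PhD thesis, University of Warwick, 1983.
10. F. Frati. Lower bounds on the area requirements of series-parallel graphs. *Discrete Math. Theor. Comput. Sci.* 12(5), 2010.
11. F. Frati, M. Patrignani. A note on minimum-area straight-line drawings of planar graphs. *Graph Drawing*, 2007.
12. H. de Fraysseix, J. Pach, R. Pollack. How to draw a planar graph on a grid. *Combinatorica* 10, 1990.
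13. É. Fusy. Transversal structures on triangulations: a combinatorial study and straight-line drawings. *Discrete Math.* 309, 2009.
14. K. Miura, S. Nakano, T. Nishizeki. Grid drawings of 4-connected plane graphs. *Discrete Comput. Geom.* 26, 2001.
15. W. Schnyder. Embedding planar graphs on the grid. *SODA*, 1990.

## A Appendix: proof of Proposition 2.4

Let $M=a+b$. We have $W,H\ge2\max(a,b)$, so we may assume $a,b>0$. By (1), the desired bound $WH\ge2M^2$ holds as soon as
$$W+H\ge2M+2\max(a,b). \tag{3}$$

### A.1 Normalization

We replace the configuration by an image under an affine automorphism of $\mathbb Z^2$ that minimizes $WH$. We claim that the vertices of $T$ can then be taken to be
$$C=(0,0),\qquad A=(W,\alpha),\qquad B=(\beta,H),\qquad 0\le\alpha,\beta\le\min(W,H).$$

Indeed, some vertex is a corner of the bounding box. By symmetry we may assume that it is the lower left corner $(0,0)$ and that $W\ge H$. If one vertex were interior to the box, another would be $(W,H)$, and replacing $x$ by $x-y$ would reduce $W$. So all three vertices are on the boundary of the box. After a half-turn if necessary, they have the stated form with $\alpha\le H$ and $\beta\le W$.

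If $\beta>H$, then $x-y$ takes the values $0$, $W-\alpha$, $\beta-H$ at the vertices, so minimality forces $\alpha=0$. Replacing $x$ by $x-y$ then reduces $\beta$ and changes nothing else. Repeating this proves the claim.

From now on we do not assume $W\ge H$, so the axes play symmetric roles. Note that $\zeta(B)\le0\le\zeta(A)$.

A line strictly separating $K$ from $K'$ cuts off one vertex of $T$. By symmetry, we may assume that it meets the boundary of $T$ at a point $R=\mu A$ and at a point $P$, in one of two ways. We name the triangles so that $C\in K$ and $A\in K'$, with depths at least $a$ and $b$ respectively.

- **Type A.** The point $P$ is on $AB$. Then $K'\subset RAP$, while $K\subset CRPB$ has $CB$ as a side.
- **Type C.** We have $P=\lambda B$ with $\mu\le\lambda$. Then $K\subset CRP$, while $K'\subset RABP$ has $AB$ as a side.

Write $R=(r,\rho)$, $P=(u,g)$ and $w=W-r$. In both types $y\ge\rho$ on $K'$, and
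$$H\ge2b+\rho,\qquad w\rho=(\alpha-\rho)r,\qquad [RAB]\le wH,\qquad [CRB]\le rH. \tag{4}$$
In type A we have moreover $g\ge2b+\rho$.

### A.2 The case $u\le r$

Here $0\le x\le r$ on $K$, so $r\ge2a$. We also have $[K']\le[RAB]$; in type C this follows from $\mu\le\lambda$. Lemma 2.2(c) and (4) give
$$WH\ge rH+3b^2. \tag{5}$$
If $2H\ge3a+2b$, this is at least $3a^2+2ab+3b^2\ge2M^2$. We therefore assume
$$2H<3a+2b. \tag{6}$$

We first show that $\sigma(B)\le\sigma(A)$. Suppose not, and test $K'$ with $(\sigma,\sigma,-2x-y,-y)$. On the polygon containing $K'$, the form $2x+y$ is smallest at $R$ or at $P$. Each possibility contradicts (6).

- If it is smallest at $R$, we get $H+\beta-r\ge2b$. Testing $K$ with $(x,-\zeta,-y)$ gives $r+H-\beta\ge3a$, and we add these inequalities.
- If it is smallest at $P$ in type A, we use that $\sigma\le\sigma(P)$ on $K'$. We get $g\ge4b$, hence $4H\ge g+3H\ge4b+6a$.
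- If it is smallest at $P$ in type C, we get $4b\le H+(1-\lambda)(H+2\beta)\le4H-3\lambda H$. The height of $K$ gives $\lambda H\ge2a$, hence $4H\ge4b+6a$.

Suppose now that $\sigma(P)\le\sigma(R)$. Then $\sigma\le\sigma(R)$ on $K$, and testing $K$ with $(\sigma,-x,-y)$ gives $r+\rho\ge3a$. By (4) we get $r+H\ge3a+2b$. By (1) and (5),
$$WH\ge2a(a+2b)+3b^2\ge2M^2.$$

Suppose instead that $\sigma(P)>\sigma(R)$. Then $\sigma(R)\le\sigma\le\sigma(A)$ on $K'$, so that $w(r+\rho)/r\ge2b$. Since $r\ge2a$ and $\rho\le H-2b$,
$$WH=rH+wH\ge2aH+4ab\,\frac{H}{H+2(a-b)}.$$
If $a\ge b$, then $H\ge2a$ yields $WH\ge8a^3/(2a-b)$. This is at least $2M^2$, because
$$4a^3-(a+b)^2(2a-b)=(a-b)^2(2a+b).$$
If $a<b$, then $H\ge2b$ and (6) give $H<3a$. The last fraction is then at least $1+2(b-a)/(3a)$, and
$$WH\ge8ab+\tfrac83\,b(b-a)\ge8ab+2(b-a)^2=2M^2.$$

### A.3 The case $u>r$: a first reduction

From now on $u>r$. Then $x\ge r$ on $K'$ and $x\le u$ on $K$, so $w\ge2b$ and $u\ge2a$.

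In this subsection we treat type C, and also type A when $a\le b$ and $rH\ge3a^2$. In type C we have $K\subset CRB$, so $rH\ge3a^2$ holds there too. Thus $WH\ge2bH+3a^2$, which suffices if $2H\ge2a+3b$. We therefore assume
$$2H<2a+3b. \tag{7}$$
In type C, testing $K$ with $(x,-\zeta,-y)$ gives $H\ge g\ge3a$. So (7) forces $a\le b$ in that type as well.

We first show that $\sigma(B)<\sigma(A)$. Suppose not. Testing $K'$ with $(\sigma,-x,-y)$ and $K$ with $(-\zeta,-\zeta,2x-y,-y)$ gives
$$H+\beta-r\ge3b,\qquad 2(H-\beta)+\max_K(2x-y)\ge4a.$$
The last maximum is at most the value of $2x-y$ at $R$, at $B$, or (in type A) at $P$. In the first case the two inequalities give $4H\ge4a+6b$. In the other cases the point $(x,y)$ in question satisfies $x+y\le H+\beta$ and $y\ge2b$, so that $4a\le4H-3y\le4H-6b$. Either way (7) is contradicted.

Hence $\sigma\le\sigma(A)$ on $T$. Testing $K'$ with $(\sigma,-x,-y)$ gives $w+\alpha-\rho\ge3b$. If $r\ge2b$, then $WH\ge8b^2\ge2M^2$. Otherwise, by (4) and $w\ge2b$,
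$$wH\ge2bw+(\alpha-\rho)r\ge3br+(2b-r)w\ge4b^2+br.$$
By (7) we have $H<3b$, so $br\ge rH/3\ge a^2$. Thus $WH=wH+rH\ge4b^2+4a^2\ge2M^2$.

### A.4 An auxiliary inequality

Only type A remains, so $P=(u,g)$ lies on $AB$.

**Lemma A.1.** *Suppose that $a\ge b$, that $[CAP]\ge3b^2$, and that*
$$u,H\ge2a,\qquad g\ge2b,$$
$$u-g+H\ge3a,\qquad u-\beta+H\ge3a,\qquad u-\beta+H-g\ge2a.$$
*Then $WH\ge2M^2$.*

*Proof.* The statement is homogeneous, so let $a=1$. Set $d=u-\beta$, $e=H-g$ and $X=u+e-3\ge0$. By (1),
$$uH\ge2(u+H-2)\ge2+2X+4b.$$
This suffices if $X\ge1$, so let $X<1$.

From $u\ge2$ and $d+e\ge2$ we get $e\le1+X$, $\beta\le1+X$ and $d\ge1-X$. Since $H\ge\max(2,3-d)$, we also get $dH\ge(1-X)(2+X)$.

Now $[CPB]=dH+\beta e$ and $[CAP]/[CPB]=(W-u)/d$. Hence
$$(W-u)H\ge3b^2\,\frac{dH}{dH+\beta e}\ge3b^2\,\frac{(1-X)(2+X)}{3+X}\ge2b^2(1-X).$$
Adding the two bounds gives $WH\ge2(1+b)^2+2X(1-b^2)\ge2M^2$. ∎

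### A.5 Type A with $u>r$ and $\zeta(P)\ge\zeta(R)$

Here $\zeta\le\zeta(P)$ on $K$, and $\zeta\ge0$ on $K'$. Testing $K$ with $(-x,\zeta,y)$, $(x,-\zeta,-y)$ and $(\zeta,-\zeta)$ gives the last three inequalities of Lemma A.1. Since $K'\subset CAP$, the lemma applies if $a\ge b$.

Let $a<b$. We have $\zeta(A)\ge2b$, $\zeta(P)\ge0$ and $\zeta(P)-\zeta(B)\ge2a$. Along $AB$, the function $y+\kappa\zeta$ is constant for some $\kappa\in[0,1]$. Therefore
$$\begin{aligned}W+H&=\zeta(A)+2g-\kappa\big(\zeta(A)-\zeta(P)\big)+\kappa\big(\zeta(P)-\zeta(B)\big)\\&\ge2b(1-\kappa)+4b+2a\kappa\ \ge\ 4b+2a,\end{aligned}$$
which is (3).

### A.6 Type A with $u>r$ and $\zeta(P)<\zeta(R)$

Here $\zeta(P)\le\zeta\le\zeta(A)$ on $K'$. Testing $K'$ with $(x,-\zeta,-y)$, $(-x,\zeta,y)$ and $(\zeta,-\zeta)$ gives
$$g-u+W\ge3b,\qquad g-\alpha+W\ge3b,\qquad g-\alpha+W-u\ge2b. \tag{8}$$

Suppose first that $a\le b$. By Section A.3 we may assume $rH<3a^2$, so that $[CRB]<[K]$. As $K$ has the side $CB$ and lies in $CRPB$, it follows that $[CPB]\ge[K]\ge3a^2$. By (8), Lemma A.1 applies after exchanging the two axes and exchanging $a$ with $b$.

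Finally suppose that $a>b$. Since $\zeta\le\zeta(R)$ on $K$, testing $K$ with $(-x,\zeta,y)$ and $(\zeta,-\zeta)$ gives
$$r-\rho+H\ge3a,\qquad r-\rho+H-\beta\ge2a.$$
All our inequalities are homogeneous, so let $a=1$, and set
$$E=W-2\ge0,\qquad X=w-2b\ge0,\qquad D=4-(r-\rho+H).$$
Then $D\le1$, $u-\beta\ge D$, and
$$W+H+D=4+2b+X+\rho. \tag{9}$$
By (3) we may assume $W+H<4+2b$. This gives $X+\rho<D$, $E<2b$ and $H-2b<2-E$.

Let $k=\min(\alpha-\rho,E)$. From $g\ge2b+\rho$ and the last inequality of (8), we get $g-\alpha\ge2b-k>0$. Since $B,P,A$ are collinear, $(W-u)(H-g)=(u-\beta)(g-\alpha)$. Hence
$$E\,(H-2b-\rho)\ge D\,(2b-k). \tag{10}$$
Write $WH=EH+2bH+2(1-b)H$. Using (10), then (9) and $H\ge2$, we obtain
$$WH\ge4+4b^2+2b(X+\rho)+\rho E-Dk.$$
As $4+4b^2=2M^2+2(1-b)^2$, it remains to prove
$$Dk\le2b(X+\rho)+\rho E+2(1-b)^2. \tag{11}$$

If $X>E$, then $E<1$. Since $1\le2b+(1-b)^2$, we get $Dk\le E\le2bX+(1-b)^2$, and (11) holds.

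Let $X\le E$, and set $t=2b-E$. We claim that $D\le2-t$. This is clear if $t\le1$. Otherwise $1<t\le2-E$, and (10) gives
$$Dt\le D(2b-k)\le E(2-E)\le t(2-t),$$
which proves the claim. Now $2-t=r+X$, and $kr\le\rho w$ by (4). Thus
$$Dk\le\rho(2b+X)+EX\le2b\rho+\rho E+2bX.$$
This proves (11) and completes the proof of Proposition 2.4. ∎
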